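\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\SC}{\mathbb{S}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title{Complementary Sequences of Every Length from Overlapping Delays:
Construction and Enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Golay complementary sequences (CSs) that have no zero-valued
elements and carry $\Theta(\log^2 n)$ bits at length $n$ over a fixed
constellation. The known families of this kind, from Davis and Jedwab's
onward, carry $O(\log n\log\log n)$ bits. We start from the generic
construction of \c{S}ahin and Yang and let the copies of the seed sequences
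overlap, without losing control of the alphabet or of distinctness. Over the
eight points $\{\pm1,\pm\jj,\pm1\pm\jj\}$, we obtain CSs of every length $n$,
and at least $n^{(\log_2 n)/4}$ of them when $n$ is large. They have equal
energy and a peak-to-mean envelope power ratio of at most 3~dB. A subcode with
the same leading exponent has minimum squared Euclidean distance at least
$n/4$. With larger fixed constellations, the constant $1/4$ can be brought
arbitrarily close to $1/2$, and to $1$ if zeros are allowed. We prove that
$1/2$ and $1$ are the best possible constants for the generic construction
when the mean number of overlapping terms is $n^{o(1)}$. We also identify a
parity obstruction to such growth over square QAM.
\end{abstract}

\begin{IEEEkeywords}
Complementary sequences, enumeration, Golay complementary pair, OFDM,
peak-to-mean envelope power ratio, star constellation.
\end{IEEEkeywords}

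\section{Introduction}

An orthogonal frequency-division multiplexing (OFDM) symbol can have large
peaks unless the values on its subcarriers are coded. A complementary sequence
(CS), i.e., a member of a Golay complementary pair (GCP) \cite{golay}, has a
peak power of at most twice the mean energy of the pair \cite{popovic}. The
number of CSs over a given constellation therefore determines how many bits
can be sent with this guarantee.

Davis and Jedwab \cite{dj} described $(m!/2)H^{m+1}$ CSs of length $n=2^m$
over $H$-ary phase-shift keying (PSK) for $H$ a power of two, and Paterson
\cite{paterson} covered all even $H$. Such a code carries $m\log m+O(m)$
bits. Nonstandard sequences and other lengths are obtained from seed pairs by
the array method of Fiedler, Jedwab, and Parker \cite{fjp}; see \cite{xuwang}
for a recent enumeration.

A second line of work enlarges the alphabet to quadrature amplitude modulation
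(QAM). The offset constructions in \cite{chong,li,liu} multiply the number of
standard sequences by a linear or quadratic polynomial in $m$. Paraunitary
generators \cite{bs14,bs18} lead to further QAM sequences. In \cite{wxg}, Wang,
Xue, and Gong raised the degree of the polynomial for large constellations, and
nonstandard seeds were included in \cite{xwg}. To our knowledge, every
published family over a fixed constellation without the point $0$ carries
$O(\log n\log\log n)$ bits.

\c{S}ahin and Yang \cite[Theorem~2]{sy} expressed Budi\v{s}in's recursions
\cite{bud1,bud2} through separate functions for the amplitudes, the phases, and
the positions of the seed sequences. To control the alphabet and to obtain
distinct CSs, they require that the copies of the seeds do not overlap. A CS
without zeros then has length $N2^m$ for a seed of length $N$, and its delays
are fixed up to their order. In the work closest to ours, \c{S}ahin
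\cite{partitioned} obtained many more CSs by encoding data in the gaps between
the copies. Those sequences contain zeros. Overlapping is already present in
\cite{bud2}, where multilevel pairs of arbitrary length are generated, and
ternary sequences are combined into sequences over
$\{0,\pm1,\pm\jj,\pm1\pm\jj\}$ in \cite{zeng}.

In this study, we keep the idea from \cite{partitioned} that the gaps carry
data, and we fill all gaps with a bounded number of overlapping steps.

\subsection{Contributions and Organization}

\textbf{A construction with overlapping delays:} Theorem~\ref{th:main}
replaces the non-overlapping condition of \cite{sy} with a weaker one that
exempts $r$ delays. The resulting CSs are distinct, and their elements lie in a
zero-free constellation $\SC_r$ that does not depend on the length. The
constellation $\SC_1$ has eight points.

\textbf{A larger order of growth at every length:} For all large $n$, there
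are at least $2^{\frac{r}{2r+2}\log^2 n}$ CSs of length $n$ over $\SC_r$
(Theorem~\ref{th:count}). The same exponent is achieved with a minimum squared
distance that is linear in $n$ (Theorem~\ref{th:dist}).

\textbf{Optimal constants for the generic construction:} If the mean number of
terms per position is $n^{o(1)}$, the supremum of the coefficient of $\log^2n$
over finite constellations is exactly $1/2$ without zeros and exactly $1$ with
zeros (Corollary~\ref{co:sharp}). This allows any seed pair and any amplitude
and phase parameters. It is not a bound on all GCPs.

\textbf{An obstruction for QAM:} With scalar seeds and lattice-valued terms,
square QAM admits only lengths $2^\mu$ and only $\mu\log\mu+O(\mu)$ bits
(Theorem~\ref{th:qam}).

Section~\ref{sec:pre} collects the preliminaries. Section~\ref{sec:con} gives
the construction, Section~\ref{sec:enum} the enumerations, and
Section~\ref{sec:upper} the upper bounds. Section~\ref{sec:end} states what
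remains open. The longer proofs are in the appendices.

\emph{Notation:} Logarithms are to base $2$, $\jj=\sqrt{-1}$, and $\oplus$ is
addition modulo $2$. We write $\bd\cdot\bx=\sum_kd_kx_k$. When it refers to
positions, $[a,b)$ is a set of integers. Implied constants may depend on the
constellation, but not on the length.

\section{Preliminaries and Definitions}\label{sec:pre}

\subsection{Sequences, GCPs, and PMEPR}

We identify a sequence $(a_0,\dots,a_{n-1})$ with the polynomial
$A(z)=\sum_ta_tz^t$. Its energy is $\norm{A}^2=\sum_t|a_t|^2$, and its
aperiodic autocorrelation is $\rho_A(\tau)=\sum_t\overline{a_t}a_{t+\tau}$. The
pair $(A,B)$ is a GCP if $\rho_A(\tau)+\rho_B(\tau)=0$ for all $\tau\ne0$.
Equivalently,
\[
|A(z)|^2+|B(z)|^2=\norm{A}^2+\norm{B}^2\quad\text{for }|z|=1 .
\]
A CS \emph{over} $\SC$ is a member of a GCP in which both sequences have their
elements in $\SC$. As in \cite{sy}, the peak-to-mean envelope power ratio
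(PMEPR) of a codeword $A$ is $\max_{|z|=1}|A(z)|^2/P_{\rm av}$, where
$P_{\rm av}$ is the average energy of the codewords.

\subsection{The Generic Construction}

We state the main theorem of \cite{sy} in multiplicative form. The permutation
and the upsampling factor of \cite{sy} are absorbed into the delays.

\begin{theorem}[{\cite[Theorem~2]{sy}}]\label{th:generic}
Let $(A_0,A_1)$ be a GCP of length $N$, called the seed. For $k=1,\dots,m$, let
$d_k\ge0$ be an integer, $\alpha_k>0$, and $|\lambda_k|=1$. Let
$|\gamma_0|=|\gamma_1|>0$. For $\bx\in\{0,1\}^m$ and $y=x_{m+1}\in\{0,1\}$, set
\begin{align}
w(\bx,y)&=\gamma_y\prod_{k=1}^m(-1)^{x_kx_{k+1}}
\alpha_k^{x_k\oplus x_{k+1}}\lambda_k^{x_k},\label{eq:w}\\
C_y(z)&=\sum_{\bx}w(\bx,y)A_{x_1}(z)z^{\bd\cdot\bx}.\label{eq:C}
\end{align}
Then $(C_0,C_1)$ is a GCP of length $n=N+\sum_kd_k$.
\end{theorem}

Indeed, $(C_0/\gamma_0,C_1/\gamma_1)^{\rm T}=M_m\cdots M_1(A_0,A_1)^{\rm T}$,
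where
\begin{equation}\label{eq:M}
M_k=\begin{bmatrix}1&\alpha_k\\ \alpha_k&-1\end{bmatrix}
\begin{bmatrix}1&0\\0&\lambda_kz^{d_k}\end{bmatrix}
\end{equation}
is $\sqrt{1+\alpha_k^2}$ times a unitary matrix for $|z|=1$. In particular,
\begin{equation}\label{eq:energy}
\norm{C_0}^2+\norm{C_1}^2=|\gamma_0|^2\big(\norm{A_0}^2+\norm{A_1}^2\big)
\prod_{k=1}^m(1+\alpha_k^2).
\end{equation}

We call the product of $w(\bx,y)$ and an element of $A_{x_1}$ a \emph{term}.
There are $N2^{m+1}$ terms. For a fixed $x_1$, the bits $x_k\oplus x_{k+1}$
run over $\{0,1\}^m$, so \eqref{eq:energy} is also the sum of the squared
moduli of the terms. The \emph{load}
\[
\kappa=N2^m/n
\]
is the mean number of terms per position. Without overlapping, $\kappa\le1$.
If all terms have modulus at least $\delta$ and all output elements have
modulus at most $\Omega$, then $\kappa\le(\Omega/\delta)^2$. Hence the load is
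bounded whenever the outputs come from a fixed constellation and the terms are
nonzero points of a fixed lattice or of a fixed finite set.

\subsection{Constellations}

For $r\ge1$, let $\zeta=e^{\jj\pi/2^r}$ and
\[
\SC_r=\Big\{\sum_{u=0}^{2^r-1}c_u\zeta^u:\ c_u\in\{-1,0,1\}\Big\}\setminus\{0\}.
\]
The minimal polynomial of $\zeta$ over $\mathbb{Q}$ is $X^{2^r}+1$. Therefore,
a point determines its coefficients $c_u$, and $|\SC_r|=3^{2^r}-1$. We have
$\SC_1\subset\SC_2\subset\cdots$ and
\[
\SC_1=\{\pm1,\pm\jj,\pm1\pm\jj\}.
\]
Up to a rotation, $\SC_1$ is the two-ring star constellation of \cite{sy} with
four points per ring and radii $1$ and $\sqrt2$.

\section{A CS Construction with Overlapping Delays}\label{sec:con}

Let $R=\{k_1<\dots<k_r\}\subseteq\{1,\dots,m\}$ be a set of \emph{marked}
indices, and write $L_k=N+d_1+\dots+d_k$.

\begin{definition}
A vector $\bd$ of positive integers is admissible for $(N,R)$ if
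\begin{align}
d_k&\le L_{k-1}&&\text{for all }k,\label{eq:cover}\\
d_k&\ge N+\sum_{l<k,\ l\notin R}d_l&&\text{for all }k\notin R.\label{eq:sep}
\end{align}
\end{definition}

Condition \eqref{eq:cover} leaves no position empty. Condition \eqref{eq:sep}
is the non-overlapping condition of \cite{sy}, imposed on the unmarked delays
only.

\begin{theorem}[Main Theorem]\label{th:main}
Let $(A_0,A_1)$ be a $\pm1$-valued GCP of length $N$ with $A_0(0)=A_1(0)=1$,
and let $\bd$ be admissible for $(N,R)$, where $|R|=r\ge1$. For a permutation
$\pi$ of $\{1,\dots,m\}$ and bits $b_0,\dots,b_m$, define
\begin{align*}
f(\bx)&=\sum_{k=1}^{m-1}x_{\pi(k)}x_{\pi(k+1)}+\sum_{k=1}^mb_kx_k+b_0\pmod 2,\\
u(\bx)&=\sum_{s=1}^r2^{r-s}x_{k_s},\\
C_y(z)&=\sum_{\bx}(-1)^{f(\bx)+yx_{\pi(m)}}\zeta^{u(\bx)}
A_{x_{\pi(1)}}(z)z^{\bd\cdot\bx}.
\end{align*}
\begin{enumerate}
\item $(C_0,C_1)$ is a GCP of length $n=L_m$, and all its elements are in
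$\SC_r$.
\item For a fixed seed, $m$, and $R$, the sequence $C_0$ determines $\bd$ and
$f$. Hence, for $m\ge2$, each admissible $\bd$ gives $m!\,2^m$ distinct CSs as
$(b_k)$ varies and $\pi$ varies over one permutation from each pair of mutually
reversed ones. Different $\bd$ give disjoint families.
\item Every union of such families of a common length has PMEPR at most $2$.
For $r=1$, each codeword has energy exactly $N2^m$.
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app:main}.

\begin{corollary}\label{co:all}
A GCP over $\SC_1$ exists for every length $n\ge1$.
\end{corollary}
\begin{proof}
For $n=1$, take $(1,1)$. Otherwise, take $N=1$, $m=\lceil\log n\rceil$,
$R=\{m\}$, $d_k=2^{k-1}$ for $k<m$, and $d_m=n-2^{m-1}$.
\end{proof}

\subsection{Comparison with the Non-overlapping Case}

For $R=\emptyset$, conditions \eqref{eq:cover} and \eqref{eq:sep} force
$d_k=N2^{k-1}$. These are the delays of the contiguous CSs in \cite{dj,sy}.
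Once $R$ is nonempty, an unmarked delay can take any value in
\[
L_{k-1}-\sum_{l<k,\ l\in R}d_l\ \le\ d_k\ \le\ L_{k-1}.
\]
Thus a single marked delay frees all the later delays. If it is placed halfway
through the recursion, it has size about $\sqrt n$, and each of the remaining
$\frac12\log n$ steps has about $\sqrt n$ choices. This is the source of the
exponent $\frac14\log^2n$.

\begin{example}\rm
Let $N=1$, $R=\{2\}$, $\bd=(1,2,3)$, $\pi$ the identity, and all $b_k=0$. Then
\begin{align*}
C_0&=(1,\,1,\,\jj,\,1-\jj,\,1,\,-\jj,\,\jj),\\
C_1&=(1,\,1,\,\jj,\,-1-\jj,\,-1,\,\jj,\,-\jj).
\end{align*}
The real part $(1,1,0,1,1,0,0)$ of $C_0$ has gaps, and the imaginary part
fills them. No quaternary GCP of length $7$ exists \cite{hk}.
\end{example}

\section{Enumeration and Minimum Distance}\label{sec:enum}

\subsection{Choosing the Delays for a Given Length}\label{sec:delays}

Fix $r$ and let $n$ be large. We use the seed $(1,1)$ for $N=1$, and Golay's
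pair
\[
({+}{+}{-}{+}{-}{+}{-}{-}{+}{+}),\qquad({+}{+}{-}{+}{+}{+}{+}{+}{-}{-})
\]
for $N=10$. We choose $N\in\{1,10\}$ and $m$ such that $\nu=n/2^m$ satisfies
\begin{equation}\label{eq:nu}
5N/9\le\nu\le10N/11 .
\end{equation}
To do so, write $n=\beta2^a$ with $5/9\le\beta<10/9$. If $\beta\le10/11$, take
$(N,m)=(1,a)$. Otherwise, take $(N,m)=(10,a-3)$. The load is then at most
$9/5$, and $m=\log n+O(1)$.

Set $\theta=4^{-r}/128$ and
\[
k_s=\Big\lfloor\frac{sm}{r+1}\Big\rfloor\quad(0\le s\le r+1),\qquad
E_s=\frac{\theta\nu2^{k_s}}{r}.
\]
Let $R=\{k_1,\dots,k_r\}$. We take $n$ so large that the $k_s$ are distinct and
$E_1\ge1$. The delays are generated backward from $L_m=n$:
\begin{itemize}
\item For $k=m,m-1,\dots,k_1+1$, let $s$ satisfy $k_s<k\le k_{s+1}$. Choose any
integer $e_k$ with $0\le e_k\le E_s$ and $e_k\equiv L_k\pmod2$. Set
$L_{k-1}=(L_k+e_k)/2$.
\item For $0\le k<k_1$, set $L_k=N2^k$.
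\item For all $k\ge1$, set $d_k=L_k-L_{k-1}$.
\end{itemize}
For $k>k_1$, we have $d_k=L_{k-1}-e_k$, so $e_k$ is the size of the overlap at
step $k$. Let $\mathcal D$ be the set of the resulting vectors $\bd$.

\begin{lemma}\label{le:delays}
Every $\bd\in\mathcal D$ is admissible for $(N,R)$ and satisfies
\begin{align}
\nu2^k\le L_k&\le(1+\theta)\nu2^k&&(k\ge k_1),\label{eq:L}\\
d_k&\ge(1-\theta)\nu2^{k-1}&&(k>k_1).\label{eq:d}
\end{align}
Moreover, $\log|\mathcal D|\ge\frac{r}{2r+2}m^2-O(m)$.
\end{lemma}

The proof is given in Appendix~\ref{app:delays}.

\begin{theorem}\label{th:count}
For each $r\ge1$ and all sufficiently large $n$, there is a code of CSs of
length $n$ over $\SC_r$ with PMEPR at most $2$ that carries at least
\[
\frac{r}{2r+2}\log^2n+\log n\log\log n-O(\log n)
\]
bits. In particular, for all large $n$, there are at least $n^{(\log n)/4}$ CSs
of length $n$ over the eight-point constellation $\SC_1$.
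\end{theorem}
\begin{proof}
Theorem~\ref{th:main} gives $m!\,2^m|\mathcal D|$ codewords. Apply
Lemma~\ref{le:delays} and Stirling's formula with $m=\log n+O(1)$.
\end{proof}

For comparison, the enumeration in \cite{sy} gives $O(m)\cdot m!\,4^m$ CSs over
the same eight points, and only at lengths $N2^m$.

\subsection{Minimum Distance}

The bits carried by the delays are protected by a distance of the same order
as that of the Davis--Jedwab code.

\begin{theorem}\label{th:dist}
In Theorem~\ref{th:main}, let $\pi$ be the identity, let all $b_k=0$, and let
$\bd$ range over $\mathcal D$. The resulting code has at least
$2^{\frac{r}{2r+2}\log^2n-O(\log n)}$ words, and any two of them satisfy
\[
\norm{C_0-C_0'}^2\ge N2^{m-2}\ge n/4 .
\]
\end{theorem}

The proof is given in Appendix~\ref{app:dist}. For $r=1$, this code has PMEPR
at most $2$ and minimum squared distance at least $P_{\rm av}/4$. The
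quaternary code in \cite{dj} has minimum squared distance $P_{\rm av}$.

\subsection{Other Constellations}

The right angle in $\SC_1$ is not essential. The next result applies to the
nonzero points of any planar lattice in a large enough disk, e.g., to
hexagonal constellations.

\begin{corollary}\label{co:lattice}
Suppose that $\SC$ contains $\pm p$, $\pm q$, and $\pm p\pm q$, where $p$ and
$q$ are linearly independent over $\mathbb R$. Then there are at least
$2^{\frac14\log^2n-O(\log n)}$ CSs of length $n$ with elements among these
eight points.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:main} with $r=1$, $\bd\in\mathcal D$, and $\pi(m)=k_1$.
Put $d=d_{k_1}$. By Appendix~\ref{app:main}, $C_y=U+(-1)^y\jj z^dV$, where $U$
and $V$ have coefficients in $\{0,\pm1\}$ and a common support $W$. The set $W$
is symmetric in $[0,n-d)$, and $W\cup(W+d)=[0,n)$. By the parallelogram law,
$(U,V)$ is a GCP.

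Let $\tilde U(z)=z^{n-d-1}U(1/z)$, and define $\tilde V$ likewise. On $|z|=1$
we have $\overline U\tilde V=\overline V\tilde U$. Therefore,
\begin{multline*}
|pU+qz^d\tilde V|^2+|pV-qz^d\tilde U|^2\\
=(|p|^2+|q|^2)(|U|^2+|V|^2).
\end{multline*}
This is a GCP over the eight points. Its first sequence determines $W$ and $d$,
and hence $\bd$, as in Appendix~\ref{app:main}.
\end{proof}

\subsection{Non-contiguous CSs}

Overlapping also helps when zeros are allowed. Under the non-overlapping
condition, the sorted delays satisfy $L_k\ge2L_{k-1}$, so $d_k\le n2^{k-m}$.
This leaves at most $2^{\frac12\log^2n+O(\log n\log\log n)}$ delay vectors. The
exponent can be nearly doubled.

\begin{theorem}\label{th:zeros}
Let $0<\varepsilon<1$ and $h=\lceil1/\varepsilon\rceil$. For all large $n$,
Theorem~\ref{th:generic} with the seed $(1,1)$ and load at most $1$ generates
at least $2^{(1-\varepsilon)\log^2n-O(\log n\log\log n)}$ CSs of length $n$
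over $\{0,\pm1,\dots,\pm2^{h-1}\}$.
\end{theorem}
\begin{proof}
Let $k=\lfloor(1-\varepsilon)\log n\rfloor$ and $D=\lfloor n/(4k)\rfloor$.
Choose $d_1,\dots,d_k$ independently and uniformly from $\{1,\dots,D\}$, and
put $d_{k+1}=n-1-\sum_{l\le k}d_l>n/2$. Set all the other parameters to $1$.
Then $(C_0,C_1)=(P_{k+1},Q_{k+1})$, where $P_0=Q_0=1$ and
\[
P_l=P_{l-1}+z^{d_l}Q_{l-1},\qquad Q_l=P_{l-1}-z^{d_l}Q_{l-1}.
\]
All these polynomials have constant coefficient $1$. The last step has no
overlap, so $C_0$ determines $(P_k,Q_k)$. The sum and the difference of $P_l$
and $Q_l$ determine $P_{l-1}$, $d_l$, and $Q_{l-1}$. Hence distinct delay
vectors give distinct sequences.

Suppose that an output element has modulus greater than $2^{h-1}$. Then more
than $2^{h-1}$ points of $\{0,1\}^k$ share the value of $\sum_{l\le k}d_lx_l$.
An affine subspace of dimension $h-1$ contains at most $2^{h-1}$ points of the
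cube, since it projects injectively onto some $h-1$ coordinates. Thus $h+1$ of
the points are affinely independent. For fixed such points, the delays must
satisfy $h$ independent linear equations, which has probability at most
$D^{-h}$. The total probability is at most
\[
2^{k(h+1)}D^{-h}\le n^{-\varepsilon}(8k)^h\to0 .
\]
So at least $D^k/2$ delay vectors give a GCP over the stated alphabet.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

\subsection{Arbitrary Finite Constellations}

For a finite set $\SC\subset\mathbb C$, a seed, and $K\ge1$, consider all
sequences in $\SC^n$ that Theorem~\ref{th:generic} generates from that seed
with $m\ge1$ and load at most $K$. Let $\Gamma_{\SC}(n,K)$ be the maximum of
their number over all seeds. The seed may have any length and any complex
elements, and the mate need not lie in $\SC^n$.

\begin{theorem}\label{th:upper}
Let $\Lambda=\log(Kn)$. Then
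\[
\log\Gamma_{\SC}(n,K)\le
\begin{cases}
\frac12\Lambda^2+O(\Lambda\log\Lambda),&0\notin\SC,\\
\Lambda\log n+O(\Lambda\log\Lambda),&0\in\SC.
\end{cases}
\]
\end{theorem}
\begin{proof}
It suffices to count the sequences $C_0$, since $C_1$ has the same form with
$(\gamma_0,\alpha_m,\lambda_m)$ replaced by
$(\gamma_1\alpha_m,1/\alpha_m,-\lambda_m)$. Fix the seed and $m$. Note that
$m+\log N\le\Lambda$.

First fix $\bd$, and regard $\gamma_0$, $\alpha_k$, and $\lambda_k$ as $2m+1$
unconstrained complex variables. Each element $c_t$ of $C_0$ is a polynomial of
degree at most $2m+1$ in them. The condition $C_0\in\SC^n$ is the system
\[
\prod_{p\in\SC}(c_t-p)=0,\qquad 0\le t<n .
\]
We use the following form of B\'ezout's inequality \cite[Proposition~2.3]{hs}:
the common zero set in $\mathbb C^v$ of any family of polynomials of degree at
most $D$, where $D\ge1$, has at most $D^v$ irreducible components. On each
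component, every $c_t$ takes finitely many values and is therefore constant.
Thus $\bd$ gives at most $((2m+1)|\SC|)^{2m+1}=2^{O(\Lambda\log\Lambda)}$
sequences.

There are at most $n^m$ vectors $\bd$. Summing over $m\le\Lambda$ proves the
second bound.

Now let $0\notin\SC$, and sort the delays as $d_{(1)}\le\dots\le d_{(m)}$. Put
$t=N+\sum_{l<k}d_{(l)}$. If $d_{(k)}>t$, then $t<n$ and no term reaches
position $t$, which is impossible. By induction, $d_{(k)}\le N2^{k-1}$. The
number of vectors $\bd$ is therefore at most
\[
m!\prod_{k=1}^m(N2^{k-1}+1)\le m!\,N^m2^{m(m+1)/2}.
\]
Since $m\log N+m^2/2\le(m+\log N)^2/2\le\Lambda^2/2$, the first bound follows.
\end{proof}

\begin{corollary}\label{co:sharp}
Let $2\le K=n^{o(1)}$. With the suprema taken over finite sets,
\begin{align*}
\sup_{\SC\not\ni0}\ \liminf_{n\to\infty}
\frac{\log\Gamma_{\SC}(n,K)}{\log^2n}&=\frac12,\\
\sup_{\SC}\ \liminf_{n\to\infty}
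\frac{\log\Gamma_{\SC}(n,K)}{\log^2n}&=1 .
\end{align*}
The same identities hold with $\limsup$. Also,
$\log\Gamma_{\SC_r}(n,K)=\Theta(\log^2n)$ for every $r\ge1$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{th:upper} with Theorem~\ref{th:count} as $r\to\infty$, and
with Theorem~\ref{th:zeros} as $\varepsilon\to0$.
\end{proof}

\subsection{Square QAM}

Call a Gaussian integer \emph{odd} if it is not divisible by $1+\jj$. After
division by $1+\jj$, a square QAM constellation consists of odd Gaussian
integers. A sum of two such points is even, so the constellation contains no
configuration of the type in Corollary~\ref{co:lattice}. The next theorem
shows that this parity constraint limits the order of growth.

\begin{theorem}\label{th:qam}
Let $\SC$ be a finite set of odd Gaussian integers. Consider the GCPs over
$\SC$ of length $n$ that are generated by Theorem~\ref{th:generic} with $N=1$
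and with all terms equal to nonzero Gaussian integers. No condition is placed
on the delays or the load. Such pairs exist only if $n=2^\mu$ for an integer
$\mu$, and their number is at most $2^{\mu\log\mu+O(\mu)}$.
\end{theorem}

The proof is given in Appendix~\ref{app:qam}. For square QAM, the standard
quaternary sequences already attain the leading term $\mu\log\mu$.

\section{Conclusion}\label{sec:end}

In this study, we allowed a bounded number of delays in the generic CS
construction to overlap. This gives zero-free CSs of every length over eight
points, and it raises the number of information bits from
$O(\log n\log\log n)$ to $\Theta(\log^2n)$ with the same PMEPR bound. For loads
$n^{o(1)}$, this order is optimal, and so are the limiting constants $1/2$ and
$1$.

The gain is asymptotic. We have not optimized the $O(\log n)$ terms, and the
rate of our codes still tends to zero. Two questions are left open. First, for
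$\SC_1$ itself we only locate the constant between $1/4$ and $1/2$. Second,
with unrestricted load, the recursion generates essentially all GCPs
\cite{bs14}. We do not know whether the number of all CSs over a fixed finite
constellation is $2^{O(\log^2n)}$.

\appendices

\section{Proof of Theorem~\ref{th:main}}\label{app:main}

\begin{proof}
1) Relabel the variables by $\pi$. The pair is then an instance of
Theorem~\ref{th:generic} with $\alpha_k=1$ and $\gamma_0=\gamma_1=(-1)^{b_0}$.
The phase attached to $x_k$ is $(-1)^{b_k}$, multiplied by $\zeta^{2^{r-s}}$ if
$k=k_s$. Hence the pair is a GCP.

Write $C_0=\sum_{u=0}^{2^r-1}\zeta^uT_u$, where
\[
T_u(z)=\sum_{\bx:\,u(\bx)=u}(-1)^{f(\bx)}A_{x_{\pi(1)}}(z)z^{\bd\cdot\bx}.
\]
The value of $u(\bx)$ fixes the marked variables. By \eqref{eq:sep}, the blocks
$\bd\cdot\bx+[0,N)$ are pairwise disjoint as the unmarked variables vary. Thus
$T_u$ has coefficients in $\{0,\pm1\}$, and its support is the union of these
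blocks.

By \eqref{eq:cover}, the sets $[0,L_{k-1})$ and $d_k+[0,L_{k-1})$ cover
$[0,L_k)$. By induction, the blocks for all $\bx$ cover $[0,n)$. So at each
position at least one $T_u$ has a nonzero coefficient. Since the powers
$\zeta^u$ are linearly independent over $\mathbb Q$, the element of $C_0$ is
nonzero and lies in $\SC_r$. The same argument applies to $C_1$.

2) By linear independence, $C_0$ determines every $T_u$. The marked delay
$d_{k_s}$ is the smallest point of the support of $T_{2^{r-s}}$. The unmarked
delays are read from the support of $T_0$ in increasing order. Indeed, by
\eqref{eq:sep}, each is the smallest point of that support outside the blocks
generated by the preceding unmarked delays.

Once $\bd$ is known, the coefficient of $z^{\bd\cdot\bx}$ in $T_{u(\bx)}$ is
$(-1)^{f(\bx)}$, because both seed sequences begin with $1$. This determines
$f$. The algebraic normal form of $f$ determines the bits $b_k$, and it
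determines $\pi$ up to reversal. As in \cite{dj}, there are $(m!/2)2^{m+1}$
such functions.

3) By \eqref{eq:energy}, $|C_0(z)|^2\le N2^{m+1}$ on $|z|=1$. Averaging
$\norm{C_0}^2$ over $b_1,\dots,b_m$ removes the cross terms between distinct
$\bx$. Thus $P_{\rm av}=N2^m$. For $r=1$, we have $C_0=T_0+\jj T_1$ with real
$T_0$ and $T_1$, so $\norm{C_0}^2=\norm{T_0}^2+\norm{T_1}^2=N2^m$.
\end{proof}

\section{Proof of Lemma~\ref{le:delays}}\label{app:delays}

\begin{proof}
For $k\ge k_1$, the recursion gives
\[
L_k=\nu2^k+\sum_{l>k}e_l2^{k-l}.
\]
For each $s\in\{1,\dots,r\}$, the indices $l$ with $k_s<l\le k_{s+1}$
contribute at most $E_s2^{k-k_s}=\theta\nu2^k/r$. This proves \eqref{eq:L}.
For $k>k_1$, we have $e_k\le\theta\nu2^{k-1}$ and $d_k=L_{k-1}-e_k$, which
proves \eqref{eq:d}.

Condition \eqref{eq:cover} holds with equality for $k<k_1$. It holds for
$k>k_1$ because $e_k\ge0$. For $k=k_1$, it follows from \eqref{eq:nu} and
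\eqref{eq:L}, since
\[
L_{k_1}\le(1+\theta)\nu2^{k_1}\le N2^{k_1}=2L_{k_1-1}.
\]

Next, \eqref{eq:nu} and \eqref{eq:L} give
\[
d_{k_1}\ge(\nu-N/2)2^{k_1}\ge\nu2^{k_1}/10\ge E_1 ,
\]
and \eqref{eq:d} gives $d_{k_s}\ge E_s$ for $2\le s\le r$. In particular, all
delays are positive. Condition \eqref{eq:sep} holds with equality for $k<k_1$.
If $k\notin R$ and $k_s<k\le k_{s+1}$ with $s\ge1$, then
\[
N+\sum_{l<k,\ l\notin R}d_l\le L_{k-1}-d_{k_s}\le L_{k-1}-e_k=d_k .
\]
So $\bd$ is admissible.

For $E\ge1$, at least $E/4$ integers between $0$ and $E$ have a prescribed
parity. Different choices of $(e_k)$ give different $\bd$. Therefore,
\[
\log|\mathcal D|\ge\sum_{s=1}^r(k_{s+1}-k_s)k_s-m\log\frac{4r}{\theta\nu}.
\]
The gaps $k_{s+1}-k_s$, $0\le s\le r$, sum to $m$, and each is at most
$m/(r+1)+1$. Hence
\begin{align*}
\sum_{s=1}^r(k_{s+1}-k_s)k_s
&=\frac12\Big(m^2-\sum_{s=0}^r(k_{s+1}-k_s)^2\Big)\\
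&\ge\frac{r\,m^2}{2r+2}-\frac m2.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{th:dist}}\label{app:dist}

\begin{proof}
The size of the code follows from Lemma~\ref{le:delays}. By \eqref{eq:M},
$(C_0,C_1)=(P_m,Q_m)$, where $(P_0,Q_0)$ is the seed and
\begin{align*}
P_k&=P_{k-1}+\lambda_kz^{d_k}Q_{k-1},\\
Q_k&=P_{k-1}-\lambda_kz^{d_k}Q_{k-1}.
\end{align*}
Here $\lambda_{k_s}=\zeta^{2^{r-s}}$, and $\lambda_k=1$ for $k\notin R$. In
particular, $\lambda_{k_1}=\jj$. The pair $(P_k,Q_k)$ is a GCP of length $L_k$
and total energy $N2^{k+1}$. By \eqref{eq:sep}, its elements have modulus at
most $2^r$.

Let $\bd\ne\bd'$ be in $\mathcal D$, and use primes for the quantities that
belong to $\bd'$. Put
\[
\Delta_l=\norm{P_l-P_l'}^2+\norm{Q_l-Q_l'}^2 .
\]
Let $k$ be the largest index with $d_k\ne d_k'$. Then $L_k=L_k'$ and
$L_{k-1}\ne L'_{k-1}$, so $k>k_1$. By the parallelogram law,
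$\Delta_m=2^{m-k}\Delta_k$.

\emph{Distance between the pairs.} Let $\sigma=\nu2^{k-2}\le N2^{k-2}$. By
symmetry, assume that $\tau=d_k-d_k'=L'_{k-1}-L_{k-1}$ is positive. By
\eqref{eq:L}, $\tau\le2\theta\sigma$. Write $X=P_{k-2}$ and
$Y=\lambda_{k-1}z^{d_{k-1}}Q_{k-2}$, so that $P_{k-1}=X+Y$ and $Q_{k-1}=X-Y$.
Then
\begin{multline}\label{eq:split}
\tfrac12\Delta_k=\norm{(X-X')+(Y-Y')}^2\\
+\norm{(z^\tau X-X')-(z^\tau Y-Y')}^2 .
\end{multline}
Expand the two squares. Since
$\norm{a-c}^2+\norm{b-c}^2\ge\frac12\norm{a-b}^2$, the four squared norms sum
to at least
\[
\tfrac12\big(\norm{X-z^\tau X}^2+\norm{Y-z^\tau Y}^2\big)=N2^{k-1}.
\]
The equality holds because $\rho_X(\tau)+\rho_Y(\tau)=0$.

It remains to bound the two cross terms in \eqref{eq:split}. If $k-1=k_1$, then
$X,X'$ are real and $Y,Y'$ are purely imaginary, so both cross terms vanish.

Let $k-1>k_1$. By \eqref{eq:L}, the sequences $X$, $X'$, and $z^\tau X$ vanish
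at positions $t\ge(1+3\theta)\sigma$. By \eqref{eq:d}, the sequences $Y$, $Y'$,
and $z^\tau Y$ vanish at positions $t<(1-\theta)\sigma$. Since
$\theta\sigma\ge E_1\ge1$, at most $5\theta\sigma$ positions contribute. Each
contributes at most $2\cdot4^{r+1}$ to each cross term. The two cross terms
therefore total at most $80\cdot4^r\theta\sigma$ in absolute value. In both
cases,
\[
\Delta_m\ge N2^m(1-40\cdot4^r\theta).
\]

\emph{Distance between the codewords.} Write $P_m-P_m'=F+G$ and
$Q_m-Q_m'=F-G$, where
\[
F=P_{m-1}-P'_{m-1},\quad
G=\lambda_m\big(z^{d_m}Q_{m-1}-z^{d'_m}Q'_{m-1}\big).
\]
Then $\norm{F}^2+\norm{G}^2=\Delta_m/2$. By \eqref{eq:L} and \eqref{eq:d}, the
supports of $F$ and $G$ share at most $3\theta\nu2^{m-1}$ positions. The cross
term in $\norm{F+G}^2$ is thus at most $24\cdot4^r\theta N2^{m-1}$ in absolute
value. Hence
\[
\norm{P_m-P_m'}^2\ge N2^{m-1}(1-64\cdot4^r\theta)=N2^{m-2}.\qedhere
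\]
\end{proof}

\section{Proof of Theorem~\ref{th:qam}}\label{app:qam}

\begin{proof}
Let $\Omega=\max_{p\in\SC}|p|$, and let $W(\bx,y)=w(\bx,y)A_{x_1}$ denote the
terms. Put $x_0=0$, $x_{m+1}=y$, and $g_k=x_k\oplus x_{k+1}$ for $0\le k\le m$.
The map from $(\bx,y)$ to $(g_0,\dots,g_m)$ is a bijection of $\{0,1\}^{m+1}$.

\emph{The odd terms.} By \eqref{eq:w}, $|W|^2$ is a product of functions of the
single bits $g_k$. Since all its values are positive integers, we can write
\[
|W(\bx,y)|^2=c\prod_{k=0}^mv_k(g_k),
\]
where $v_k(0)$ and $v_k(1)$ are coprime positive integers and $c$ is a positive
rational. The products $\prod_kv_k(g_k)$ have greatest common divisor $1$, so
$c$ is an integer.

A term is odd if and only if $|W|^2$ is odd. The outputs have odd elements, so
$c$ is odd. Let $J$ be the set of $k$ for which $v_k(0)v_k(1)$ is even. A term
is then odd exactly when $g_k$ has a prescribed value for each $k\in J$.

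These constraints tie $x_0,\dots,x_{m+1}$ into $m+2-|J|$ runs of consecutive
variables. The variables $x_0$ and $x_{m+1}$ are in different runs, since
otherwise one of $C_0$ and $C_1$ would have only even terms. For $y=0$, the two
end runs are fixed. Each of the other $\ell=m-|J|$ runs has two complementary
settings. Therefore, modulo $1+\jj$,
\[
C_0(z)\equiv z^{t_0}\prod_{i=1}^{\ell}(1+z^{h_i}),
\]
where $h_i$ is the absolute value of a signed sum of the delays in the $i$th
run. The signs are determined by the prescribed bits.

\emph{The length.} All elements of $C_0$ are odd. Hence $t_0=0$, all
$h_i\ge1$, and
\[
(1+z)\prod_{i=1}^{\ell}(1+z^{h_i})=1+z^n\quad\text{in }\mathbb F_2[z].
\]
In the algebraic closure of $\mathbb F_2$, all roots of a polynomial $1+z^h$
have the same multiplicity, and $1$ is one of them. On the left, the root $1$
thus has a strictly larger multiplicity than any other root. On the right, all
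multiplicities are equal. So $1$ is the only root. It follows that $n=2^\mu$
and that each $h_i$ is a power of two. Since $\sum_ih_i=2^\mu-1$, we have
$\ell\ge\mu$, and each $h_i$ has at most $\mu$ possible values.

\emph{The delays.} The energy of the pair is the sum of the squared moduli of
the terms. Therefore,
\begin{equation}\label{eq:qamenergy}
2^{\ell+1}3^{|J|}\le c\prod_{k=0}^m\big(v_k(0)+v_k(1)\big)\le2^{\mu+1}\Omega^2 .
\end{equation}
Thus $\ell-\mu$ and $|J|$ are bounded in terms of $\Omega$, and
$m=\mu+O(1)$. There are at most $3^{m+1}$ choices for $J$ and the prescribed
bits, and at most $(2\mu)^\ell$ choices for the signed sums. These sums
determine one delay in each of the $\ell$ runs from the remaining $|J|$ delays,
for which there are at most $n^{|J|}$ choices. Hence there are at most
$2^{\mu\log\mu+O(\mu)}$ delay vectors.

\emph{The terms.} We have
\[
v_k(g_k)\le v_k(0)v_k(1)\le\Big(\frac{v_k(0)+v_k(1)}2\Big)^2 .
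\]
Together with \eqref{eq:qamenergy} and $m\ge\mu$, this gives $|W|\le\Omega^2$.
The function $W$ is a product of nonvanishing functions of adjacent variables.
It is therefore determined by its values at the $2m+2$ points $(\bx,y)$ whose
support is empty, a single index, or two adjacent indices. These values are
Gaussian integers of bounded modulus, so there are $2^{O(\mu)}$ choices for
$W$. The pair is determined by $W$ and $\bd$.
\end{proof}

\end{document}
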